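\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\NT}{\operatorname{NT}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vect}{\operatorname{span}}
\renewcommand{\setminus}{\smallsetminus}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calF{\mathcal{F}}
\def\calN{\mathcal{N}}
\def\calV{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of Gerstenhaber's theorem over a skew field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be a skew field of finite dimension $q$ over a central subfield $\K_0$.
By a theorem of de Seguins Pazzis, a $\K_0$-linear space of nilpotent $n \times n$ matrices over $\K$
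has dimension at most $q\binom{n}{2}$, and only the conjugates of the space of strictly upper-triangular
matrices reach this bound. We give a short, self-contained proof, with no restriction on $\K$ or $\K_0$.
For the case of equality, we show that a single operator of rank $1$ yields an invariant hyperplane,
and we obtain such an operator by counting.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a skew field, possibly commutative, of finite dimension $q$ over a subfield $\K_0$ of its center,
and $n$ is a positive integer. We write $\Mat_n(\K)$ for the $\K_0$-algebra of $n \times n$ matrices over $\K$,
and $\NT_n(\K)$ for its subspace of strictly upper-triangular matrices.
A \emph{nilpotent space} is a $\K_0$-linear space of nilpotent matrices, or of nilpotent endomorphisms of a right $\K$-vector space.
The symbol $\dim$ always denotes the dimension over $\K_0$. Ranks, spans, lines, planes and hyperplanes are taken over $\K$.

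We are concerned with the following result.

\begin{theo}[de Seguins Pazzis \cite{dSPskew}]\label{main}
Let $\calV \subset \Mat_n(\K)$ be a nilpotent space.
\begin{enumerate}[(a)]
\item One has $\dim \calV \leq q\binom{n}{2}$.
\item In case of equality, $\calV=P\,\NT_n(\K)\,P^{-1}$ for some invertible $P \in \Mat_n(\K)$.
\end{enumerate}
\end{theo}

For $\K=\K_0$, this was proved by Gerstenhaber \cite{Ger} when $\#\K \geq n$, and by Serezhkin \cite{Ser} for every field.
In that setting, point (a) has short proofs \cite{MMS,MOR}, whereas the short proofs of point (b) that we know of exclude some fields.
The one of Mathes, Omladi\v{c} and Radjavi \cite{MOR} needs $\#\K>2$ and rests on Jacobson's triangularization theorem,
and the one in \cite[Section 3]{dSPstructured} uses polynomial arguments that need $\#\K \geq n$.
For $\#\K>2$, point (b) also follows from the classification of large spaces of matrices with no non-zero eigenvalue \cite{dSPaffine}.

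To our knowledge, the only earlier proof of Theorem \ref{main} in full is the original one.
It finds a vector that spans the range of no element of $\calV$, normalizes two overlapping diagonal blocks,
and then determines four families of matrices of $\calV$ by block computations.

The proof below uses no matrix computation, trace or polynomial, and it relies only on basic linear algebra.
Its starting point is not new. The count in Section \ref{inequality} and the two consequences drawn from it in Section \ref{setup}
are taken from \cite[Section 3]{dSPstructured}, which treats the case $\K=\K_0$ and attributes the count to
MacDonald, MacDougall and Sweet \cite{MMS}. There, the count depends on a trace identity.
We use instead a lemma on perturbations of rank $1$. It is familiar over fields, and a form of it
occurs in \cite[Section 3.2]{dSPstructured}, but we prove it without commutativity.
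The idea of applying the induction hypothesis both to a quotient and to a hyperplane is already at work in \cite{dSPskew}.
Our main contribution is the rest of the proof of point (b), in Sections \ref{withrankone} to \ref{three}.

The lemma is the object of Section \ref{key}. Points (a) and (b) are proved in Sections \ref{inequality} and \ref{equality}, respectively.

\vskip 3mm
We end this introduction with some notation and two elementary facts.
We regard $\calV$ as a subspace of $\End(E)$, where $E$ is a right $\K$-vector space isomorphic to $\K^n$.
The dual $E^\star$ is a left $\K$-vector space, and $S^\bot \subset E^\star$ denotes the annihilator of a subset $S$ of $E$.
For $x \in E$ and $f \in E^\star$, we write $x \otimes f$ for the operator $z \mapsto x\,f(z)$,
and we set $\calV x:=\{ux \mid u \in \calV\}$. If $ux=xa$ with $a \in \K$, then $u^kx=xa^k$ for all $k$. Hence, every nilpotent space satisfies
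\begin{equation}\label{noeigen}
\calV x \cap x\K=\{0\} \quad \text{for all $x \in E$.}
\end{equation}
Given a complete flag $\calF : \{0\}=F_0 \subset F_1 \subset \cdots \subset F_n=E$ of $\K$-subspaces, let $\calN_\calF$ be the space of all operators
that map each $F_i$ into $F_{i-1}$. It is represented by $\NT_n(\K)$ in a basis adapted to $\calF$, so point (b) says that
$\calV=\calN_\calF$ for some $\calF$. The operators $y \otimes f$, with $y \in F_{i-1}$ and $f \in F_{i-1}^\bot$, show that
\begin{equation}\label{flag}
\calN_\calF\, z=F_{i-1} \quad \text{for all $z \in F_i \setminus F_{i-1}$.}
\end{equation}

\section{The key lemma}\label{key}

\begin{lemma}\label{keylemma}
Let $u \in \End(E)$, $x \in E$ and $f \in E^\star$. If $u$ and $v:=u+x \otimes f$ are both nilpotent, then $f(u^kx)=0$ for all $k \geq 0$.
\end{lemma}

\begin{proof}
Otherwise, as $u$ is nilpotent, there is a greatest $k$ such that $f(u^kx) \neq 0$.
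Set $U:=\Vect(u^jx \mid j \geq 0)$ and $U':=\Vect(u^jx \mid j>k)$. The form $f$ vanishes on $U'$ but not on $U$, so $U' \neq U$.
The identity
$$v(u^jx)=u^{j+1}x+x\,f(u^jx)$$
shows that $v$ stabilizes $U$ and $U'$. It also shows that the $\K$-subspace $v(U)+U'$ contains $x$ (take $j=k$), and therefore
contains every $u^{j+1}x$. Thus the nilpotent operator $v$ induces a surjective endomorphism of the non-zero space $U/U'$, which is absurd.
\end{proof}

\section{Proving the upper bound}\label{inequality}

We argue by induction on $n$. If $n=1$, then $\calV=\{0\}$ by \eqref{noeigen}.
Let $n \geq 2$, let $\calV \subset \End(E)$ be a nilpotent space, and let $x$ be any non-zero vector of $E$. Set
$$\calV_x:=\{u \in \calV : ux=0\} \quad \text{and} \quad R_x:=\{f \in E^\star : x \otimes f \in \calV\}.$$
Lemma \ref{keylemma}, with $k=0$ and $k=1$, gives $R_x \subset (x\K+\calV x)^\bot$.
By \eqref{noeigen}, the span of $x\K+\calV x$ has dimension at least $q+\dim \calV x$ over $\K_0$, whence
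\begin{equation}\label{ortho}
\dim R_x \leq \dim\, (x\K+\calV x)^\bot \leq q(n-1)-\dim \calV x.
\end{equation}
The elements of $\calV_x$ induce a nilpotent space $\overline{\calV}_x \subset \End(E/x\K)$, and those that induce $0$ are
the operators $x \otimes f$ with $f \in R_x$. By the rank theorem, \eqref{ortho} and the induction hypothesis,
\begin{equation}\label{count}
\dim \calV=\dim \calV x+\dim R_x+\dim \overline{\calV}_x \leq q(n-1)+q\binom{n-1}{2}=q\binom{n}{2}.
\end{equation}
This proves point (a).

\section{Settling the case of equality}\label{equality}

\subsection{Setting up the induction}\label{setup}

Point (b) is obvious for $n=1$. Let $n \geq 2$, assume that it holds for $n-1$, and let $\calV \subset \End(E)$
be a nilpotent space with $\dim \calV=q\binom{n}{2}$.

For \emph{every} non-zero $x \in E$, the inequalities in \eqref{ortho} and \eqref{count} must be equalities.
In particular $\dim \overline{\calV}_x=q\binom{n-1}{2}$, so $\overline{\calV}_x=\calN_\calF$ for a complete flag $\calF$ of $E/x\K$.
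Let $H_x$ be the inverse image in $E$ of the hyperplane of this flag. It is a hyperplane of $E$ that contains $x$.
From \eqref{ortho} and \eqref{flag}, we obtain:
\begin{itemize}
\item[(A)] $R_x=(x\K+\calV x)^\bot$. In particular, $R_x$ is a left $\K$-subspace of $E^\star$.
\item[(B)] Every element of $\calV_x$ maps $E$ into $H_x$, and $\calV_x z+x\K=H_x$ for all $z \in E \setminus H_x$.
\end{itemize}

\subsection{Using an operator of rank $1$}\label{withrankone}

\begin{claim}\label{rankoneclaim}
If $\calV$ contains an operator of rank $1$, then $\calV=\calN_\calF$ for some complete flag $\calF$ of $E$.
\end{claim}

\begin{proof}
Let $x$ span the range of such an operator, so that $R_x \neq \{0\}$. We shall see that every element of $\calV$ maps $E$ into $H_x$.

Let $f \in R_x$ and $v \in \calV_x$. Then $f(vx)=0$, and Lemma \ref{keylemma} gives
$$f(vux)=f\bigl((u+v)^2x\bigr)-f(u^2x)=0 \quad \text{for all $u \in \calV$.}$$
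Hence $f \circ v \in R_x$, by (A).

Now let $z \in E \setminus H_x$. If all the forms in $R_x$ vanished at $z$, they would also vanish on $\calV_x z$ by the above,
and hence on $z\K+\calV_x z+x\K$, which equals $E$ by (B). As $R_x$ is a non-zero left $\K$-subspace,
it follows that $f(z)$ takes every value in $\K$ when $f$ ranges over $R_x$.
The operators $x \otimes f$ then show that $x\K \subset \calV_x z$, and (B) becomes $\calV_x z=H_x$.
Thus $\calV z$ contains $H_x$. Since $E=H_x \oplus z\K$ and $\calV z \cap z\K=\{0\}$, we get $\calV z=H_x$.
As $E \setminus H_x$ spans $E$, every element of $\calV$ maps $E$ into $H_x$.

The restriction map $\calV \rightarrow \End(H_x)$ has a kernel of dimension at most $q(n-1)$, because this kernel embeds
in the space of $\K$-linear maps from $E/H_x$ to $H_x$.
Its range is therefore a nilpotent space of dimension at least $q\binom{n-1}{2}$.
By point (a) and the induction hypothesis, this range is the space attached to a complete flag of $H_x$.
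Appending $E$ to that flag gives a complete flag $\calF$ with $\calV \subset \calN_\calF$, and these two spaces have the same dimension.
\end{proof}

If $n=2$, every non-zero element of $\calV$ has rank $1$, and we are done.
In the next two sections, we seek a contradiction from the following assumption:
\begin{itemize}
\item[(C)] $n \geq 3$, and $\calV$ contains no operator of rank $1$.
\end{itemize}

\subsection{Reducing to $n=3$}\label{reduction}

By (C), every $R_x$ is zero, so that
\begin{equation}\label{constant}
\dim \calV_x=\dim \overline{\calV}_x=q\binom{n-1}{2} \quad \text{for all $x \in E \setminus \{0\}$.}
\end{equation}

\begin{claim}\label{downclaim}
Let $x \in E \setminus \{0\}$. Then $x\K \subset \calV_x y$ for all $y \in H_x \setminus x\K$, with equality for at least one such $y$.
\end{claim}

\begin{proof}
An operator that vanishes on a hyperplane has rank at most $1$. So, by (C), the restriction map $\calV_x \rightarrow \End(H_x)$ is injective.
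By \eqref{constant} and the induction hypothesis, its range is $\calN_\calF$ for a complete flag $\calF=(F_0,\dots,F_{n-1})$ of $H_x$.
As $\calV_x x=\{0\}$, identity \eqref{flag} gives $F_1=x\K$. The same identity then gives the inclusion, with equality for $y \in F_2 \setminus F_1$.
\end{proof}

\begin{claim}
One has $n=3$.
\end{claim}

\begin{proof}
Choose $x \neq 0$ and $y \in H_x \setminus x\K$ with $\calV_x y=x\K$, and then $u \in \calV_x$ with $uy=x$.
If $x$ belonged to $H_y$, Claim \ref{downclaim} would provide $v \in \calV_y$ with $vx=y$, and the nilpotent operator
$u+v$ would exchange $x$ and $y$. Hence $x \notin H_y$, and (B) gives $H_y=\calV_y x+y\K$.
On the other hand, $\dim \calV_y=\dim \calV_x$ by \eqref{constant}, so the rank theorem gives
$$\dim \calV_y x=\dim \calV_y-\dim (\calV_x \cap \calV_y)=\dim \calV_x y=q.$$
Therefore $q(n-1)=\dim H_y \leq 2q$.
\end{proof}

\subsection{Ruling out $n=3$}\label{three}

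Now $\dim \calV_x=q$ for all $x \neq 0$, and every non-zero element of $\calV$ has rank $2$ and cube zero.
In particular, all the non-zero elements of $\calV_x$ have kernel $x\K$ and range $H_x$.

Call an ordered pair $(u,v)$ of non-zero elements of $\calV$ \emph{linked} if
$$\Ker v \subset \im u \quad \text{and} \quad \Ker v \neq \Ker u.$$
Linked pairs exist, since every line of $E$ is the kernel of some element of $\calV$.

\begin{claim}\label{linkedclaim}
If $(u,v)$ is linked, then $\Ker(u+v)=v(\Ker u)$, and $(v,u+v)$ is linked.
\end{claim}

\begin{proof}
Let $y$ span $\Ker v$. The vector $x:=uy$ is non-zero, and it spans $\Ker u$ because $y \in \im u$ and $u^3=0$.
Hence $z:=vx$ is non-zero. The operator $u+v$ maps $y$ to $x$ and $x$ to $z$. As its cube is zero, it maps $z$ to $0$.
So $u+v$ is non-zero and its kernel is the line $z\K=v(\Ker u)$, which lies in $\im v$ and does not contain $y$.
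\end{proof}

Fix a linked pair $(u,v)$, and let $x$ span $\Ker u$. For any non-zero $u' \in \calV_x$, the pair $(u',v)$ is also linked,
so both $u+v$ and $u'+v$ vanish at $vx$. Thus $u-u'$ vanishes at the non-zero vectors $x$ and $vx$, which are linearly independent by \eqref{noeigen}.
By (C), this forces $u'=u$. Hence $\calV_x$ has two elements, and since $\dim \calV_x=\dim \K$ we find $\K=\K_0=\F_2$.

Consequently, $\calV$ has $7$ non-zero elements, and each line of $E$ is the kernel of exactly one of them.
For each such element $u$, the plane $\im u$ contains three lines, one of which is $\Ker u$. So there are exactly $14$ linked pairs.
By Claim \ref{linkedclaim}, the map $(u,v) \mapsto (v,u+v)$ acts on them. It has no fixed point, since $u \neq v$, and in characteristic $2$ its cube is the identity:
$$(u,v) \mapsto (v,u+v) \mapsto (u+v,u) \mapsto (u,v).$$
The $14$ linked pairs thus split into orbits of size $3$, which is impossible.

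\subsection{Conclusion}

Assumption (C) is false, so $\calV$ contains an operator of rank $1$. By Claim \ref{rankoneclaim}, we have $\calV=\calN_\calF$
for some complete flag $\calF$ of $E$. The induction is complete, and Theorem \ref{main} is proved.

\end{document}
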